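\documentclass[preprint,12pt,authoryear]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\prune}{\operatorname{prune}}
\newcommand{\Top}{\operatorname{top}}
\newcommand{\Output}{\mathrm{Output}}

\begin{document}

\begin{frontmatter}

\title{Probabilistic Automata of Bounded Ambiguity\\ by Repeated Squaring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A probabilistic automaton is $k$-ambiguous if no word has more than $k$ accepting runs.
Fijalkow, Riveros and Worrell showed that for fixed $k$ its value can be approximated in polynomial time, and that for $k=2$ its emptiness problem can be solved in quasi-polynomial time.
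Their proofs rest on theorems from multi-objective and parametric optimisation.

We give a short proof of both results that uses no outside theorem.
One algorithm serves for both: it repeatedly squares a matrix whose entries are sets of vectors, and prunes the sets after each squaring.
The quasi-polynomial bound comes from multiplying two inequalities.

With one further counting argument, the same algorithm decides emptiness in quasi-polynomial time for every fixed $k$, which answers a question of those authors.
\end{abstract}

\end{frontmatter}

\section{Introduction}

\textit{Probabilistic automata}, due to \citet{Rabin63}, are finite automata that choose their transitions at random, and so accept each word with some probability.
The supremum of these probabilities is the \textit{value} of the automaton, and the \textit{emptiness problem} asks whether the value exceeds a given threshold.
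This problem is undecidable, see \citet{Paz71}.

One way to regain decidability is to limit the \textit{ambiguity}, that is, the number of accepting runs on a word; its possible growth rates were studied by \citet{WS91}.
Linear growth is already enough for undecidability, as shown by \citet{CSV18} and \citet{DJLMPW21}.
For constant ambiguity, the main algorithmic results are those of \citet{FRW22}:
\begin{itemize}
\item for every fixed $k$, the value of a $k$-ambiguous probabilistic automaton can be approximated within a factor $1+\epsilon$ in time polynomial in the automaton and $1/\epsilon$;
\item the emptiness problem for $2$-ambiguous probabilistic automata can be solved in quasi-polynomial time.
\end{itemize}
We give a simpler proof of these two results (Theorems~\ref{thm:approx} and~\ref{thm:two}).

The original proof bounds the length of an optimal word by a pumping argument, and uses the bound to reduce to a path problem in an acyclic graph.
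The first result is then derived from a general theorem of \citet{PY00} on approximate Pareto curves.
For the second, logarithms turn the path problem into a parametric shortest path problem, a theorem of \citet{G80} bounds the size of a convex Pareto curve, and a divide-and-conquer construction of that curve is indicated.

We keep the product graph of this reduction but allow it to have cycles, so that no pumping lemma for the automaton is needed.
We then square its adjacency matrix a logarithmic number of times, discarding vectors as we go.
Discarding those that are nearly dominated gives the first result.
Discarding those that maximise no positive linear form gives the second, and an exchange argument (Lemma~\ref{lem:exchange}) shows that few vectors survive.
That argument replaces the passage through logarithms and parametric shortest paths.

Several ingredients are classical.
Thinning out nearly equal vectors goes back to \citet{Hansen80} and \citet{Warburton87}.
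Keeping only maximisers of linear forms is standard for partially observable Markov decision processes, following \citet{SS73}.
The recurrence obtained by halving paths is the one behind Gusfield's bound, see \citet{GR19}, and Lemma~\ref{lem:exchange} is a multiplicative counterpart of the bound on the number of vertices of a Minkowski sum of two polygons.
Our contribution is the direct proof of that lemma and the arrangement of these ideas into one short, complete argument.

\citet{FRW22} asked whether emptiness is also in quasi-polynomial time for $k>2$.
Section~\ref{sec:all}, on which nothing else depends, shows that our algorithm achieves this unchanged.
The analysis uses a recent bound of \citet{CGR26} on shortest paths with several parameters, which improves on \citet{BFP22} and for which we include a proof.

\section{Preliminaries}

A \emph{probabilistic automaton} over a finite alphabet $\Sigma$ is a tuple $\P=(Q,q_{in},\Delta,F)$ with a set $Q$ of $n$ states, an initial state $q_{in}$ and a set $F$ of accepting states.
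The transition probabilities $\Delta(q,a)(q')$ are non-negative rationals, written in binary, with $\sum_{q'}\Delta(q,a)(q')\le 1$.
We write $|\P|$ for the size of this description.

A \emph{run} on $w=a_1\cdots a_\ell$ is any sequence of states $q_0,\dots,q_\ell$ with $q_0=q_{in}$.
Its probability is $\prod_i\Delta(q_{i-1},a_i)(q_i)$, and it is \emph{accepting} if this number is positive and $q_\ell\in F$.
The sum of the probabilities of the accepting runs on $w$ is denoted $\P(w)$.

\medskip\noindent\textbf{Ambiguity, value and emptiness.}
The automaton is \emph{$k$-ambiguous} if each word has at most $k$ accepting runs.
Throughout, $k$ is a fixed constant.
The \emph{value} is $\val(\P)=\sup_w\P(w)$.
The \emph{emptiness problem} is to decide, for a rational $c$, whether $\P(w)>c$ for some $w$, or equivalently whether $\val(\P)>c$.

\medskip\noindent\textbf{Sets of vectors.}
For $x,y\in\R_{\ge0}^k$ we write $x\cdot y$ for the inner product and $x\odot y$ for the coordinatewise product.
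Vectors are compared coordinatewise, and $\one=(1,\dots,1)$.
For finite sets $X,Y\subseteq\R_{\ge0}^k$ let
\[
X\odot Y=\{x\odot y : x\in X,\ y\in Y\}
\qquad\text{and}\qquad
M(X,d)=\max_{x\in X}\, d\cdot x ,
\]
where the maximum of the empty set is $0$.
We say that $Y$ \emph{$\gamma$-covers} $X$ if $M(X,d)\le\gamma\, M(Y,d)$ for all $d\in\R_{\ge0}^k$.

\section{Algorithms for Probabilistic Automata of Fixed Ambiguity}

\subsection{From Automata to Stochastic Paths}

A \emph{$k$-weighted graph} $G$ is a directed multigraph with $N$ vertices, among them a source $s$ and a target $t$, and a set $E$ of edges, each with a weight in $(\Q\cap[0,1])^k$.
Cycles are allowed, and paths may repeat vertices.
The \emph{weight} of a path is the coordinatewise product of the weights of its edges, which is $\one$ for an empty path.
Its \emph{value} is the sum of the coordinates of its weight.

The \emph{$k$-stochastic path problem} asks for the largest value $\val(G)$ of a path from $s$ to $t$, taken to be $0$ if there is no such path.
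Cutting a cycle out of a path decreases no coordinate of its weight, so paths with fewer than $N$ edges suffice.

The following construction is that of \citet{FRW22} with its length counter removed.

\begin{lemma}\label{lem:reduction}
From a $k$-ambiguous probabilistic automaton $\P$ one can construct in polynomial time a $k$-weighted graph $G$ with $O(n^k)$ vertices such that $\val(G)=\val(\P)$.
\end{lemma}

\begin{proof}
The graph follows $k$ runs at once and records which pairs of them have differed so far.
Its vertices are $t$ and the tuples $(q_1,\dots,q_k,D)$ with $q_i\in Q$ and $D\subseteq\{(i,j):1\le i<j\le k\}$.
The source is $(q_{in},\dots,q_{in},\emptyset)$.
The edges leaving $(q_1,\dots,q_k,D)$ are as follows.
\begin{itemize}
\item For each letter $a$ and all states $q'_1,\dots,q'_k$, there is an edge to the vertex $(q'_1,\dots,q'_k,D')$, where $D'=D\cup\{(i,j): i<j,\ q'_i\ne q'_j\}$.
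The $j$-th coordinate of its weight is $\Delta(q_j,a)(q'_j)$.
\item There is an edge to $t$.
The $j$-th coordinate of its weight is $1$ if $q_j\in F$ and $(i,j)\in D$ for all $i<j$, and is $0$ otherwise.
\end{itemize}
A path from $s$ to $t$ is the same thing as a word $w$ together with a list of $k$ runs on $w$, and its value is the total probability of the distinct accepting runs in the list.
This is at most $\P(w)$, with equality if the list contains all accepting runs on $w$.
By $k$-ambiguity, every word has such a list.
\end{proof}

\subsection{Squaring and Pruning}

Let $W_h(u,v)$ be the set of weights of the paths from $u$ to $v$ with at most $2^h$ edges, and let $H=\lceil\log_2N\rceil$.
Then $\val(G)=M(W_H(s,t),\one)$ and
\begin{equation}\label{eq:square}
W_{h+1}(u,v)=\bigcup_z\, W_h(u,z)\odot W_h(z,v),
\end{equation}
where $z$ ranges over the vertices.
These sets can be exponentially large, so we compute subsets of them.

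For $\gamma\ge1$, a \emph{$\gamma$-pruning rule} maps each finite set $X$ of vectors to a subset $\prune(X)$ that $\gamma$-covers $X$.
Given such a rule, the algorithm computes, for all $u,v$ and $h<H$,
\begin{align*}
X_0(u,v)&=\prune\bigl(W_0(u,v)\bigr),\\
X_{h+1}(u,v)&=\prune\Bigl(\,\bigcup_z\, X_h(u,z)\odot X_h(z,v)\Bigr),
\end{align*}
and returns $\Output=M(X_H(s,t),\one)$.

\begin{lemma}\label{lem:square}
The set $X_h(u,v)$ is a subset of $W_h(u,v)$ that $\gamma^{2^{h+1}-1}$-covers it.
In particular,
\[
\Output\le\val(G)\le\gamma^{4N}\cdot\Output .
\]
If the rule is computable in polynomial time and every $X_h(u,v)$ has at most $S$ elements, then the algorithm runs in time polynomial in $|G|$ and $S$.
\end{lemma}

\begin{proof}
We have $M(X\odot Y,d)=\max_{y\in Y}M(X,d\odot y)$.
So replacing one factor of a product by a $\beta$-cover of it gives a $\beta$-cover of the product, and replacing both factors gives a $\beta^2$-cover.
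Taking unions preserves covers, and pruning costs a further factor $\gamma$.
By~\eqref{eq:square}, a factor $\beta$ at level $h$ thus becomes $\gamma\beta^2$ at level $h+1$, and the first claim follows by induction.
The second follows since $2^H<2N$.

Each union contains at most $NS^2$ vectors.
Their coordinates are products of at most $2N$ input numbers, and so have polynomially many bits.
\end{proof}

It remains to choose the rule and to bound $S$.

\subsection{A Polynomial-Time Approximation of the Value}

\begin{theorem}\label{thm:approx}
Given a $k$-ambiguous probabilistic automaton $\P$ and a rational $\epsilon>0$, one can compute in time polynomial in $|\P|$ and $1/\epsilon$ a number $\Output$ with $\Output\le\val(\P)\le(1+\epsilon)\cdot\Output$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reduction} it is enough to approximate $\val(G)$.
We may assume that $\epsilon\le1$.
Let $\gamma=1+\epsilon/(8N)$, so that $\gamma^{4N}\le e^{\epsilon/2}\le1+\epsilon$.
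To prune a set, go through its elements and keep $x$ unless $x\le\gamma y$ for some $y$ already kept.
This is a $\gamma$-pruning rule, so Lemma~\ref{lem:square} gives the required accuracy.

Let $\mu$ be the least positive number occurring in an edge weight, or $1$ if there is none.
Every coordinate of a computed vector is $0$ or lies in $[\mu^{2N},1]$.
It therefore belongs to $\{0\}$ or to one of the intervals $(\gamma^{-j-1},\gamma^{-j}]$, where $j$ is an integer with $0\le j\le 2N\ln(1/\mu)/\ln\gamma$.
If two vectors belong to the same class in every coordinate, then at most one of them is kept.
As $\ln\gamma\ge\epsilon/(16N)$, we may take
\[
S=\bigl(2+32N^2\ln(1/\mu)/\epsilon\bigr)^k ,
\]
which is polynomial in $|G|$ and $1/\epsilon$.
\end{proof}

\subsection{Quasi-Polynomial Time for 2-ambiguous Automata}

Call $x\in X$ \emph{supported} in $X$ if $d\cdot x=M(X,d)$ for some $d$ with strictly positive coordinates, and let $\Top(X)$ be the set of supported elements.
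We have $M(\Top(X),d)=M(X,d)$ for all strictly positive $d$ by definition, and hence for all $d\ge0$ by continuity.
So $\Top$ is a $1$-pruning rule.
Moreover $\Top(X)$ is an antichain, since a vector that lies below another element of $X$ is not supported.

For $k=2$ we may scale $d$ to the form $(r,1)$ with $r>0$.
Then $x$ is supported exactly when the inequalities $r(x_1-y_1)\ge y_2-x_2$, for $y\in X$, have a common solution $r>0$.
There is only one unknown, so this is checked in polynomial time by intersecting intervals.

The product of two sets can have quadratically many elements.
The key fact is that only linearly many of them are supported.

\begin{lemma}\label{lem:exchange}
If $A,B\subseteq\R_{\ge0}^2$ are finite antichains, then $|\Top(A\odot B)|\le|A|+|B|$.
\end{lemma}

\begin{proof}
List each of $A$ and $B$ by increasing first coordinate, and hence by decreasing second coordinate.
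Let $a$ come before $a'$ in $A$, and $b$ before $b'$ in $B$.
We claim that $a\odot b'$ and $a'\odot b$ are not both supported.

Consider the positive numbers
\[
\sigma=\frac{a_2-a'_2}{a'_1-a_1}
\qquad\text{and}\qquad
\tau=\frac{b_2-b'_2}{b'_1-b_1}.
\]
Suppose that $a\odot b'$ is supported, with $d=(r,1)$.
Comparing it with $a\odot b$ gives $\tau a_2\le ra_1$, and comparing it with $a'\odot b'$ gives $rb'_1\le\sigma b'_2$.
Hence
\[
\tau\,a_2b'_1\le\sigma\,a_1b'_2 .
\]
If $a'\odot b$ is supported too, then exchanging the roles of $A$ and $B$ gives
\[
\sigma\,b_2a'_1\le\tau\,b_1a'_2 .
\]
Multiplying the two yields $a'_1b'_1a_2b_2\le a_1b_1a'_2b'_2$.
This is impossible, because each factor on the left strictly exceeds the corresponding factor on the right.

Now write each supported vector as the product of the $i$-th element of $A$ and the $j$-th element of $B$.
By the claim, different supported vectors have different sums $i+j$, and there are at most $|A|+|B|$ possible sums.
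\end{proof}

\begin{theorem}\label{thm:two}
The value of a $2$-ambiguous probabilistic automaton $\P$ with $n$ states can be computed exactly in time $|\P|^{O(1)}\,n^{O(\log n)}$.
In particular, the emptiness problem for these automata is in quasi-polynomial time.
\end{theorem}

\begin{proof}
Run the algorithm with the rule $\Top$ on the graph of Lemma~\ref{lem:reduction}.
By Lemma~\ref{lem:square} it returns $\val(G)=\val(\P)$.

Let $S_h$ be the largest size of a set $X_h(u,v)$, so that $S_0\le|E|+1$.
A vector supported in a union is supported in each part that contains it.
The union defining $X_{h+1}(u,v)$ has $N$ parts, each a product of two antichains, so Lemma~\ref{lem:exchange} gives $S_{h+1}\le 2NS_h$.
We may therefore take $S=(|E|+1)(2N)^H$, where $N=O(n^2)$ and $H=O(\log n)$.
\end{proof}

\noindent\textbf{Remark.}
Both proofs apply to every $k$-weighted graph (with $k=2$ for the second), and they also produce the Pareto curves computed by \citet{FRW22}.
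Indeed, store a path with each vector.
If a non-empty set $Y$ $\beta$-covers $X$, then every $x\in X$ lies below $\beta$ times a convex combination of elements of $Y$.
Otherwise a hyperplane would separate $x$ from $\beta\operatorname{conv}(Y)-\R_{\ge0}^k$, and its normal $d\ge0$ would contradict the covering inequality.
Thus $X_H(s,t)$ is an $\epsilon$-convex Pareto curve in the first proof and a convex Pareto curve in the second.

\section{Quasi-Polynomial Time for Every Fixed Ambiguity}
\label{sec:all}

For $k>2$ we keep the rule $\Top$, and only the count of supported vectors changes.
This section uses two standard facts: linear programming is in polynomial time \citep{Khachiyan79}, and $m$ hyperplanes divide $\R^k$ into at most $\sum_{i\le k}\binom mi\le(m+1)^k$ open regions \citep{Buck43}.

Suppose for the moment that all coordinates of all edge weights are positive.
For $\lambda\in\R^k$, the \emph{$\lambda$-score} of a vector $x$ is $\sum_i\lambda_i\ln x_i$.
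An element of $W_h(u,v)$ is \emph{extreme} if it is the unique element of highest $\lambda$-score for some $\lambda$.
Let $L=N+|E|$.
The next lemma is the bound of \citet{CGR26} in the form we need, and we claim no novelty for it.

\begin{lemma}\label{lem:count}
Each set $W_h(u,v)$ has at most $L^{4k(h+1)}$ extreme elements.
\end{lemma}

\begin{proof}
Consider only those $\lambda$ that produce no tie within any set $W_g(u,v)$ with $g\le h$.
This excludes finitely many hyperplanes, so every extreme element is still the best one for some such $\lambda$.
Let $T_g(\lambda)$ be the table listing the best element of each non-empty set $W_g(u,v)$.

The sets $W_0(u,v)$ have at most $L$ elements in all, so $T_0(\lambda)$ is determined by the position of $\lambda$ relative to at most $\binom L2$ hyperplanes.
Next, fix the table $T_g=T_g(\lambda)$.
Scores add under $\odot$, so by~\eqref{eq:square} the best element of $W_{g+1}(u,v)$ is among the at most $N$ products $T_g(u,z)\odot T_g(z,v)$.
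Hence $T_{g+1}(\lambda)$ is determined by the position of $\lambda$ relative to at most $N^2\binom N2$ hyperplanes, which depend only on $T_g$.

In both cases there are fewer than $L^4$ hyperplanes, and so at most $L^{4k}$ outcomes.
Therefore $T_h(\lambda)$ takes at most $L^{4k(h+1)}$ values.
\end{proof}

We now allow zero coordinates again.
The link with Lemma~\ref{lem:count} is that supported vectors are extreme, in the spirit of the treatment of convex objectives on paths by \citet{NKBM06}.
Logarithms occur only in the analysis.

\begin{theorem}\label{thm:all}
For every fixed $k$, the value of a $k$-ambiguous probabilistic automaton $\P$ with $n\ge2$ states can be computed exactly in time $|\P|^{O(\log n)}$.
In particular, the emptiness problem for these automata is in quasi-polynomial time.
\end{theorem}

\begin{proof}
Run the algorithm with the rule $\Top$ on the graph of Lemma~\ref{lem:reduction}.
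A vector $x$ is supported in $X$ exactly when the linear system $d\ge\one$, $d\cdot(x-y)\ge0$ for $y\in X$, is feasible.
So by Lemma~\ref{lem:square} we only have to bound $S$.

Let $x$ be a non-zero element of $X_h(u,v)$, and let $I$ be the set of coordinates where it is positive.
For some strictly positive $d$ we have $d\cdot x=M(X_h(u,v),d)$, and this equals $M(W_h(u,v),d)$ by Lemma~\ref{lem:square}.
Let $y\in W_h(u,v)$ be positive on $I$ and differ from $x$ on $I$.
Since $\ln\theta\le\theta-1$, with equality only at $\theta=1$,
\[
\sum_{i\in I}d_ix_i\ln\frac{y_i}{x_i}
\;<\;\sum_{i\in I}d_i(y_i-x_i)
\;\le\;d\cdot y-d\cdot x\;\le\;0 .
\]
Form the graph $G_I$ by dropping the coordinates outside $I$ and then deleting the edges that have a zero coordinate.
The inequality says that the restriction of $x$ to $I$ is extreme in $G_I$, with $\lambda_i=d_ix_i$.
As $x$ is determined by $I$ and this restriction, Lemma~\ref{lem:count} allows us to take $S=2^kL^{4k(H+1)}$, which is $|\P|^{O(\log n)}$.
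\end{proof}

\section*{Conclusions}

Repeated squaring with two pruning rules gives both algorithms of \citet{FRW22} for probabilistic automata of fixed ambiguity, and extends the exact one from $k=2$ to every fixed $k$.
Their other question, whether emptiness is in polynomial time for $k=2$, is not settled here.

\end{document}
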